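\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[A residue proof of the Pfaffian sum formula]{A residue proof of the Pfaffian sum formula for the symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ikeda and Matsumura that the type $C$ double Schubert polynomial of a $k$-Grassmannian signed permutation is a sum of multi Schur-Pfaffians. One iterated residue computes the value of this sum at every torus fixed point. The vanishing conditions that characterize a Schubert class can be read off from the result.
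\end{abstract}

\maketitle

\section{Introduction}

Giambelli's determinant writes every Schubert class of a Grassmannian in terms of the special ones. On the Lagrangian Grassmannian a Pfaffian takes its place. This was shown by Pragacz \cite{Pr} in ordinary cohomology, and by Kazarian \cite{Ka} and Ikeda \cite{Ik} in the equivariant setting. For the other symplectic Grassmannians, Buch, Kresch, and Tamvakis \cite{BKT} found a formula in raising operators, and Wilson \cite{W} conjectured an equivariant version. Ikeda and Matsumura \cite{IM} proved the conjecture in the equivalent form of a sum of Pfaffians.

Here we prove their theorem by evaluating the Pfaffian sum at the torus fixed points. At a fixed point, the generating function of each entry is a ratio of products of linear factors. The whole sum is then a contour integral of one such ratio, and we compute it one variable at a time. We first recall the statement.

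\subsection{Schubert classes of the symplectic Grassmannian}
Fix $n\geq k\geq 0$ and put $m=n-k$. We write $\bar c=-c$ and call $\bar n<\dots<\bar 1<1<\dots<n$ the \emph{letters}. Let $W_n$ be the group of permutations $w$ of the letters with $w(\bar c)=\overline{w(c)}$, and let $W_\infty=\bigcup_n W_n$. An element $w\in W_n$ is \emph{$k$-Grassmannian} if
\[
0<w(1)<\dots<w(k)\quad\text{and}\quad b_1<\dots<b_m,\qquad\text{where } b_j:=w(k+j).
\]
These elements index the Schubert classes of the Grassmannian $SG_n^k$ of isotropic $m$-planes in the symplectic space $\CC^{2n}$. Define
\begin{equation}\label{eq:lambda-chi}
(\lambda_j,\chi_j)=
\begin{cases}
(\,k-b_j,\ -b_j-1\,)&\text{if } b_j<0,\\
(\,\#\{1\leq p\leq k\mid w(p)>b_j\},\ -b_j\,)&\text{if } b_j>0.
\end{cases}
\end{equation}
The map $w\mapsto\lambda$ is a bijection onto the set $\calP_n^{(k)}$ of partitions inside the $m\times(n+k)$ rectangle whose parts greater than $k$ are distinct \cite{BKT}. We write $w=w_\lambda^{(k)}$. The sequence $\chi$ is the \emph{characteristic index} of \cite{IM}. Put
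\[
\Delta_m=\{(i,j)\mid 1\leq i<j\leq m\},\qquad
D(\lambda)=\{(i,j)\in\Delta_m\mid \chi_i+\chi_j<0\}.
\]

\subsection{Double Schubert polynomials}
Let $x$, $z$, $t$ be infinite sequences of variables of degree one, and set
\[
Q(u)=\sum_{r\geq0}Q_r(x)u^r=\prod_{i\geq1}\frac{1+x_iu}{1-x_iu},\qquad
\calR_\infty=\ZZ[Q_1(x),Q_2(x),\dots][z,t].
\]
Ikeda, Mihalcea, and Naruse \cite{IMN} constructed the double Schubert polynomials $\frakC_w\in\calR_\infty$ for $w\in W_\infty$. They represent the equivariant Schubert classes of the symplectic flag varieties of all ranks at once. In particular, $\frakC_{w_\lambda^{(k)}}$ represents the equivariant class of $SG_n^k$ indexed by $\lambda$.

\subsection{Main result}
\begin{definition}
For $l\geq0$, put
\[
f_{l}(u)=Q(u)\prod_{i=1}^k(1+z_iu)\prod_{i=1}^l(1-t_iu),\qquad
f_{-l}(u)=Q(u)\prod_{i=1}^k(1+z_iu)\prod_{i=1}^l\frac1{1+t_iu}.
\]
For $l,r\in\ZZ$, let $\vt_r^{(l)}$ be the coefficient of $u^r$ in the power series $f_l(u)$.
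\end{definition}

The multi Schur-Pfaffian $\Pf[\,\cdots]$ is recalled in \S\ref{sec:Pf}.

\begin{theorem}[Pfaffian sum formula, \cite{IM}]\label{thm:main}
For every $\lambda\in\calP_n^{(k)}$, the following identity holds in $\calR_\infty$:
\begin{equation}\label{eq:main}
\frakC_{w_\lambda^{(k)}}=\sum_{I\subset D(\lambda)}
\Pf\left[\vt^{(\chi_1)}_{\lambda_1+a_1^I}\cdots\vt^{(\chi_m)}_{\lambda_m+a_m^I}\right],
\end{equation}
where $a_s^I=\#\{j\mid(s,j)\in I\}-\#\{i\mid(i,s)\in I\}$.
\end{theorem}

We denote the right hand side of \eqref{eq:main} by $\Theta_\lambda$. The main step of the proof is Proposition \ref{prop:restriction}, which gives its values at the fixed points. We quote only the basic properties of the $\frakC_w$ listed in Theorem \ref{thm:IMN}, Schur's identity \eqref{eq:Schur}, and textbook facts on Weyl groups \cite{BB}. No lemma of \cite{IM} and no special case of \eqref{eq:main} is assumed. The further extension to partial flag varieties in \cite[\S8]{IM} is not discussed here.

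\subsection{Related results}
The earlier proofs are of two kinds. Those of the first kind show that the family $\{\Theta_\lambda\}$ is compatible with the left divided differences, which requires a case analysis of the covering relations in the weak order. Ikeda and Matsumura \cite{IM} then apply a uniqueness lemma. Tamvakis and Wilson \cite{TW} streamline the analysis with raising operators and combine it with a formula for the class of a point, for which Tamvakis \cite{T} gives a combinatorial derivation. Proofs of the second kind are due to Anderson and Fulton \cite{AF} and to Hudson, Ikeda, Matsumura, and Naruse \cite{HIMN}, and they apply in more general settings. Following Kazarian, they construct a birational model of the Schubert variety in a tower of projective bundles, compute its class, and push it forward. The proof below treats each $\lambda$ on its own. It applies no divided difference to $\Theta_\lambda$, and it needs neither the class of a point nor a birational model.

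The strategy of recognizing a polynomial by its vanishing is well established. See \cite{Ok,KT} for type $A$, and \cite{Iv,Ik,IN} for the case $k=0$. As noted in \cite{IM}, Wilson \cite{W} proved a vanishing property of $\Theta_\lambda$ when $\lambda_1\leq k$. Writing raising operator formulas as coefficients of Laurent series is also standard \cite[Ch.~III]{Mac}, and is done for these classes in \cite{HIMN}. Similar coefficients and residues occur in the Gysin formulas of Darondeau and Pragacz \cite{DP,Da} and of Zielenkiewicz \cite{Z}. Our contribution is the direct evaluation of $\Theta_\lambda$ for all $\lambda$. It rests on the observation that the poles created by the Pfaffian denominators, for the pairs outside $D(\lambda)$, are cancelled by zeros of the series $f_{\chi_j}$.

\subsection{Organization}
Section \ref{sec:DSP} recalls how $\frakC_w$ is determined by its localizations. Section \ref{sec:prelim} contains two lemmas on signed permutations. In Section \ref{sec:Pf} we write $\Theta_\lambda$ as a single coefficient, and in Section \ref{sec:proof} we evaluate it and prove Theorem \ref{thm:main}. Section \ref{sec:Wilson} gives the raising operator form, and Section \ref{sec:example} an example.

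\section{Double Schubert polynomials and localization}\label{sec:DSP}

Put $t_{\bar c}=-t_c$, and let $W_\infty$ act on $\ZZ[t]$ by $w(t_c)=t_{w(c)}$. The simple reflections $s_0=(1,\bar1)$ and $s_i=(i,i+1)(\bar i,\overline{i+1})$ correspond to the simple roots $\alpha_0=2t_1$ and $\alpha_i=t_{i+1}-t_i$. Let $\Inv(w)$ be the set of positive roots $\alpha$ such that $w^{-1}(\alpha)$ is negative, and let $\Pi_w$ be their product. Recall that $\#\Inv(w)=\ell(w)$, and that $\Pi_{vs_i}=v(\alpha_i)\,\Pi_v$ whenever $\ell(vs_i)>\ell(v)$.

The \emph{localization} at $v\in W_\infty$ is the $\ZZ[t]$-algebra homomorphism $\calR_\infty\to\ZZ[t]$, $F\mapsto F|_v$, given by $z_i\mapsto t_{v(i)}$, together with $x_i\mapsto t_{|v(i)|}$ if $v(i)<0$ and $x_i\mapsto0$ otherwise. Thus
\begin{equation}\label{eq:Qv}
Q(u)|_v=\prod_{i=1}^n\frac{1+t_iu}{1+t_{v(i)}u}\qquad(v\in W_n).
\end{equation}

Define $\ZZ[t]$-algebra automorphisms $s_i^z$ of $\calR_\infty$ as follows. For $i\geq1$, $s_i^z$ exchanges $z_i$ and $z_{i+1}$, while $s_0^z$ sends $z_1$ to $-z_1$ and $Q(u)$ to $\frac{1+z_1u}{1-z_1u}Q(u)$. The remaining generators are fixed. Put
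\[
\partial_0F=\frac{F-s_0^zF}{-2z_1},\qquad \partial_iF=\frac{F-s_i^zF}{z_i-z_{i+1}}\quad(i\geq1).
\]

\begin{theorem}[{\cite[\S\S1--2]{IMN}}]\label{thm:IMN}
The $\frakC_w$, $w\in W_\infty$, form a $\ZZ[t]$-basis of $\calR_\infty$. Each $\frakC_w$ is homogeneous of degree $\ell(w)$ and satisfies $\frakC_w|_e=\delta_{e,w}$. Moreover $\partial_i\frakC_w=\frakC_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and $\partial_i\frakC_w=0$ otherwise.
\end{theorem}

The next lemma is a form of the usual characterization of Schubert classes (\textit{cf.} \cite[Proposition 2.1]{IMN}). We include its proof for completeness.

\begin{lemma}\label{lem:char}
The polynomial $\frakC_w$ is the unique homogeneous $F\in\calR_\infty$ of degree $\ell(w)$ such that
\begin{equation}\label{eq:char}
F|_v=\delta_{v,w}\,\Pi_w\qquad\text{for all } v\in W_\infty \text{ with } \ell(v)\leq\ell(w).
\end{equation}
\end{lemma}

\begin{proof}
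We have $(s_i^zF)|_v=F|_{vs_i}$ for all $F$, as one checks on the $z_j$ and, by \eqref{eq:Qv}, on $Q(u)$. Hence
\[
\frakC_w|_{vs_i}=\frakC_w|_v+v(\alpha_i)\,(\partial_i\frakC_w)|_v .
\]
We prove \eqref{eq:char} for all the $\frakC_w$ by induction on $\ell(v)$. The case $v=e$ is part of Theorem \ref{thm:IMN}. If $\ell(v)<\ell(vs_i)\leq\ell(w)$, then by induction the first term on the right is zero. The second is zero unless $w=vs_i$, in which case it is $v(\alpha_i)\Pi_v=\Pi_w$.

If $F$ is another solution, write $F-\frakC_w=\sum_v p_v\frakC_v$ with $p_v\in\ZZ[t]$. By degree, only $v$ with $\ell(v)\leq\ell(w)$ occur. Localizing at a shortest $v$ with $p_v\neq0$ would give $0=p_v\Pi_v$. So $F=\frakC_w$.
\end{proof}

\section{Preliminaries on $k$-Grassmannian elements}\label{sec:prelim}

From now on $w=w_\lambda^{(k)}\in W_n$ and $B=\{b_1,\dots,b_m\}$, and $c$ always denotes a letter. Put
\[
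C=\{(i,j)\in\Delta_m\mid b_i+b_j<0\},\qquad \gamma_j=\#\{i\mid(i,j)\in C\}.
\]
Since $b_i+b_j$ is never zero, \eqref{eq:lambda-chi} gives
\begin{equation}\label{eq:chi}
C=\Delta_m\setminus D(\lambda),\qquad \#\{c\mid c>b_j\}=n+\chi_j .
\end{equation}

\begin{lemma}\label{lem:inv}
Let $J_j=\{c\mid c>b_j\}\setminus(B\cup\{\bar b_1,\dots,\bar b_{j-1}\})$.
\begin{enumerate}
\item The roots $t_c-t_{b_j}$, for $1\leq j\leq m$ and $c\in J_j$, list $\Inv(w)$ without repetition.
\item We have $\lambda_j=\#J_j=(n+\chi_j)-(m-j)-\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The positive roots of $W_n$ are the $t_c-t_b$ with $b<c$, where $(b,c)$ and $(\bar c,\bar b)$ give the same root. Such a root is in $\Inv(w)$ exactly when $c$ precedes $b$ in the word $w(\bar n)\cdots w(\bar1)\,w(1)\cdots w(n)$. This word consists of three increasing blocks, with letters $\bar B$, $\{\pm w(1),\dots,\pm w(k)\}$, and $B$. So $\Inv(w)$ consists of the $t_c-t_{b_j}$ with $c>b_j$ and $c\notin B$. The only repetitions are $t_{\bar b_i}-t_{b_j}=t_{\bar b_j}-t_{b_i}$, and they are removed by discarding $c=\bar b_i$ for $i<j$.

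(2) To obtain $J_j$ from the $n+\chi_j$ letters above $b_j$, we delete $m-j$ letters of $B$ and $\gamma_j$ letters $\bar b_i$. This proves the second equality. If $b_j<0$, then $\gamma_j=j-1$ and so $\#J_j=k+\chi_j+1=\lambda_j$. If $b_j>0$, then $J_j$ consists of those of $w(1),\dots,w(k)$ that exceed $b_j$, and again $\#J_j=\lambda_j$.
\end{proof}

For $v\in W_n$, put $A_v=\{v(k+1),\dots,v(n)\}$. Call an ordering $(a_1,\dots,a_m)$ of $A_v$ \emph{admissible} if $a_j\leq b_j$ for all $j$. The next lemma reflects the familiar description of the Bruhat order, but a direct proof is short.

\begin{lemma}\label{lem:length}
If $v\in W_n$, $v\neq w$, and $A_v$ has an admissible ordering, then $\ell(v)>\ell(w)$.
\end{lemma}

\begin{proof}
The elements with a given set $A_v$ form a coset of the parabolic subgroup $W_k\times S_m$, whose unique shortest element is the $k$-Grassmannian one. So we may assume that $v$ is $k$-Grassmannian and $A_v\neq B$. For a set $S$ of $m$ letters, put
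\[
L(S)=\sum_{b\in S}\#\{c\mid c>b\}-\#\{(b,b')\in S^2\mid b<b',\ b+b'<0\}.
\]
By Lemma \ref{lem:inv} and \eqref{eq:chi}, we have $\ell(w)=L(B)-\binom m2$ and likewise $\ell(v)=L(A_v)-\binom m2$.

Suppose we replace some $b\in S$ by the preceding letter, assumed not to be in $S$. The first term of $L$ grows by one, and the only pair that can acquire a negative sum is $\{b,\bar b\}$. Hence $L$ grows by one if $\bar b\notin S$, and is unchanged otherwise.

The set $A_v$ has at least $j$ elements $\leq b_j$, so its increasing ordering $(a_1,\dots,a_m)$ is admissible. We can therefore pass from $B$ to $A_v$ by such steps, lowering $b_1$ to $a_1$, then $b_2$ to $a_2$, and so on. The first step increases $L$, because $B\cap\bar B=\emptyset$.
\end{proof}

\section{Multi Schur-Pfaffians as coefficients}\label{sec:Pf}

Let $g^{(j)}(u)=\sum_r g_r^{(j)}u^r$ be power series, so that $g_r^{(j)}=0$ for $r<0$. Fix $(r_1,\dots,r_m)\in\ZZ^m$ and abbreviate the symbol $g_{r_j}^{(j)}$ to $g_j$. The multi Schur-Pfaffian \cite{Ka,IM} is defined by $\Pf[\ ]=1$, $\Pf[g_1]=g_1$, and
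\begin{align*}
\Pf[g_1g_2]&=g^{(1)}_{r_1}g^{(2)}_{r_2}+2\sum_{s\geq1}(-1)^sg^{(1)}_{r_1+s}\,g^{(2)}_{r_2-s},\\
\Pf[g_1\cdots g_m]&=\sum_{s=2}^m(-1)^s\Pf[g_1g_s]\,\Pf[g_2\cdots\widehat{g_s}\cdots g_m]&&(m\geq4\text{ even}),\\
\Pf[g_1\cdots g_m]&=\sum_{s=1}^m(-1)^{s-1}g_s\,\Pf[g_1\cdots\widehat{g_s}\cdots g_m]&&(m\geq3\text{ odd}).
\end{align*}
We write $[u^r]$ for the coefficient of $u_1^{r_1}\cdots u_m^{r_m}$. For $i<j$, we always expand $(1+u_j/u_i)^{-1}$ in powers of $u_j/u_i$. The following expression is classical.

\begin{lemma}\label{lem:Pf}
We have
\[
\Pf[g^{(1)}_{r_1}\cdots g^{(m)}_{r_m}]=[u^r]\prod_{(i,j)\in\Delta_m}\frac{1-u_j/u_i}{1+u_j/u_i}\ \prod_{j=1}^mg^{(j)}(u_j).
\]
\end{lemma}

\begin{proof}
This is clear for $m\leq2$. For even $m$, Schur's identity \cite[p.~226]{Schur} states that
\begin{equation}\label{eq:Schur}
\prod_{(i,j)\in\Delta_m}\frac{u_i-u_j}{u_i+u_j}=\operatorname{Pfaffian}\left(\frac{u_i-u_j}{u_i+u_j}\right)_{1\leq i,j\leq m}.
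\end{equation}
Expanding along the first row shows that the coefficient in the lemma satisfies the even recursion. For odd $m$, take \eqref{eq:Schur} in $m+1$ variables, set $u_{m+1}=0$, and expand along the last column. This gives the odd recursion.
\end{proof}

\begin{proposition}\label{prop:coefficient}
We have
\begin{equation}\label{eq:coefficient}
\Theta_\lambda=[u^\lambda]\ \frac{\prod_{(i,j)\in\Delta_m}(1-u_j/u_i)}{\prod_{(i,j)\in C}(1+u_j/u_i)}\ \prod_{j=1}^mf_{\chi_j}(u_j).
\end{equation}
The polynomial $\Theta_\lambda$ is homogeneous of degree $\ell(w)$ and does not change when $n$ is increased.
\end{proposition}

\begin{proof}
Shifting the lower indices by $a^I$ amounts to multiplying the series in Lemma \ref{lem:Pf} by $\prod_{(i,j)\in I}u_j/u_i$. The sum over $I$ thus multiplies it by $\prod_{(i,j)\in D(\lambda)}(1+u_j/u_i)$, and \eqref{eq:coefficient} follows from \eqref{eq:chi}. The degree is $\sum_j\lambda_j$, which is $\ell(w)$ by Lemma \ref{lem:inv}.

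Passing from $n$ to $n+1$ appends $b_{m+1}=n+1$ and $\lambda_{m+1}=0$, and leaves $C$ unchanged. The new factors in \eqref{eq:coefficient} form a power series in $u_{m+1}$ with constant term $1$, so the coefficient stays the same.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proposition}\label{prop:restriction}
Let $v\in W_n$ and $A=A_v$. Then
\begin{equation}\label{eq:restriction}
\Theta_\lambda|_v=\sum_{(a_1,\dots,a_m)}\ \prod_{j=1}^m\ \frac{\prod_{c\in N_j}(t_c-t_{a_j})}{\prod_{a\in A\setminus\{a_1,\dots,a_j\}}(t_a-t_{a_j})},
\end{equation}
where the sum is over the admissible orderings of $A$, and $N_j=\{c\mid c>b_j\}\setminus\{\bar a_i\mid(i,j)\in C\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:lambda-chi} and \eqref{eq:Qv}, for either sign of $b_j$ we have
\begin{equation}\label{eq:fv}
f_{\chi_j}(u)|_v=\frac{\prod_{c>b_j}(1+t_cu)}{\prod_{a\in A}(1+t_au)}.
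\end{equation}
Both sides of \eqref{eq:restriction} are rational functions of $t_1,\dots,t_n$, so we may take the $t_c$ to be $2n$ distinct complex numbers of modulus less than $1$. Put $u_j=1/y_j$. The localized series in \eqref{eq:coefficient} converges absolutely on the torus $|y_j|=j$ $(1\leq j\leq m)$, and Cauchy's formula on this torus gives
\begin{gather*}
\Theta_\lambda|_v=\frac1{(2\pi\sqrt{-1})^m}\oint\cdots\oint G_1\cdots G_m\,dy_1\cdots dy_m,\\
G_j=\frac{\prod_{c>b_j}(y_j+t_c)}{\prod_{i:\,(i,j)\in C}(y_j+y_i)}\cdot\frac{\prod_{i<j}(y_j-y_i)}{\prod_{a\in A}(y_j+t_a)}.
\end{gather*}
Indeed, the leftover power of $y_j$ has exponent $(\lambda_j-1)-(j-1)+\gamma_j-(n+\chi_j)+m$, which is zero by Lemma \ref{lem:inv}(2).

We integrate in the order $y_1,\dots,y_m$. We claim that the $j$th integration picks up only the points $y_j=-t_{a_j}$ with $a_j\in A\setminus\{a_1,\dots,a_{j-1}\}$ and $a_j\leq b_j$, and that $G_j$ contributes there the $j$th factor of \eqref{eq:restriction}. Assume this for all $i<j$, and consider one resulting term, in which $y_i=-t_{a_i}$. Then
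\[
y_j-y_i=y_j+t_{a_i},\qquad y_j+y_i=y_j+t_{\bar a_i}.
\]
If $(i,j)\in C$, then $\bar a_i\geq\bar b_i>b_j$, so $y_j+t_{\bar a_i}$ is one of the factors $y_j+t_c$ with $c>b_j$. As the $a_i$ are distinct, we get
\[
G_j=\frac{\prod_{c\in N_j}(y_j+t_c)}{\prod_{a\in A\setminus\{a_1,\dots,a_{j-1}\}}(y_j+t_a)}.
\]
For $l>j$, the factor $G_l$ is holomorphic on the disc $|y_j|\leq j$, since its only possible pole $y_j=-y_l$ has modulus $l$. So the only poles in the disc are the simple poles of $G_j$. For $a_j\in A\setminus\{a_1,\dots,a_{j-1}\}$, the residue of $G_j$ at $-t_{a_j}$ is the $j$th factor of \eqref{eq:restriction}. If $a_j>b_j$, then $a_j\in N_j$ because $A\cap\bar A=\emptyset$, and this residue is zero. This proves the claim, and with it \eqref{eq:restriction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that $\Theta_\lambda$ satisfies the conditions of Lemma \ref{lem:char}. Let $v\in W_\infty$ with $\ell(v)\leq\ell(w)$. By Proposition \ref{prop:coefficient}, $\Theta_\lambda$ is homogeneous of degree $\ell(w)$, and we may enlarge $n$ so that $v\in W_n$.

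If $v\neq w$, the sum \eqref{eq:restriction} is empty by Lemma \ref{lem:length}, so $\Theta_\lambda|_v=0$.

If $v=w$, the only admissible ordering is $(b_1,\dots,b_m)$, and $N_j=J_j\sqcup\{b_{j+1},\dots,b_m\}$. By Lemma \ref{lem:inv}(1),
\[
\Theta_\lambda|_w=\prod_{j=1}^m\prod_{c\in J_j}(t_c-t_{b_j})=\Pi_w.
\]
Hence $\Theta_\lambda=\frakC_w$.
\end{proof}

\section{Raising operators and Wilson's formula}\label{sec:Wilson}

The raising operator $R_{ij}$ adds $1$ to the $i$th lower index of a formal monomial and subtracts $1$ from the $j$th. Under $[u^\lambda]$ it corresponds to multiplication by $u_j/u_i$. Theorem \ref{thm:main} and \eqref{eq:coefficient} therefore give Wilson's formula, in the form stated in \cite[\S7]{IM}.

\begin{corollary}[\cite{IM}]
For $\lambda\in\calP_n^{(k)}$, we have
\[
\frakC_{w_\lambda^{(k)}}=\prod_{(i,j)\in C}\frac{1-R_{ij}}{1+R_{ij}}\prod_{(i,j)\in D(\lambda)}(1-R_{ij})\ \vt_{\lambda_1}^{(\chi_1)}\cdots\vt_{\lambda_m}^{(\chi_m)}.
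\]
\end{corollary}

When $D(\lambda)=\emptyset$ this is one Pfaffian. When $D(\lambda)=\Delta_m$ it is $\det(\vt^{(\chi_i)}_{\lambda_i+j-i})$, by the Vandermonde identity $\prod_{i<j}(1-u_j/u_i)=\det(u_i^{\,i-j})$.

\section{Example: $(n,k)=(3,1)$}\label{sec:example}

Let $w=3|\bar2\,1$. Then $\lambda=(3,1)$, $\chi=(1,-1)$, $C=\{(1,2)\}$, and
\[
\Theta_\lambda=\vt_3^{(1)}\vt_1^{(-1)}-2\vt_4^{(1)}.
\]
At $v=w$ we have $A=\{\bar2,1\}$, and
\[
G_1=\frac{(y_1-t_1)(y_1+t_2)(y_1+t_3)}{y_1-t_2},\qquad
G_2=\frac{(y_2+t_2)(y_2+t_3)}{y_2+y_1}\cdot\frac{y_2-y_1}{(y_2-t_2)(y_2+t_1)}.
\]
The only pole of $G_1$ is $y_1=t_2$, where $G_2$ becomes $(y_2+t_3)/(y_2+t_1)$. Thus
\[
\Theta_\lambda|_w=(t_2-t_1)\cdot2t_2\cdot(t_2+t_3)\cdot(t_3-t_1)=\Pi_w.
\]
At $v=1|\bar3\,2$, which also has length $4$, we have $A=\{\bar3,2\}$. Now the only pole of $G_1$ is $y_1=t_3$, where $G_2$ becomes $1$. The second integral vanishes, and so $\Theta_\lambda|_v=0$.

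\end{document}
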